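\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\ox}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cC}{\mathcal{C}}

\title[The extension class of the derived Picard group]{The extension class of the derived Picard group of an affine Azumaya algebra}
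\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Negron described the derived Picard group of an Azumaya algebra $A$ on an affine scheme $X$ up to a class $\alpha\in\HH^2(\Aut(X)_{[A]},\Pic(X))$, and asked whether this class can be nonzero. The class is annihilated by the period of $A$. We show that for connected $X$ this is the only constraint: the automorphism group of $X$, its action on the Picard group, the stabilizer of a nontrivial Brauer class, and $\alpha$ can otherwise be prescribed arbitrarily, with $X$ a Dedekind scheme over any field. Finite data occur on smooth affine varieties over any field, and on smooth affine complex surfaces. Over rings of $S$-integers we compute $\alpha$ in terms of Hasse invariants and the Hilbert class field.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $k$. Algebras are flat $k$-algebras, and their automorphisms are $k$-linear.

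In this paper we determine the group extensions which arise as derived Picard groups of Azumaya algebras on connected affine schemes. For an Azumaya algebra $A$ on $X=\Spec(R)$, Negron \cite[Theorem 1.1]{negron} proved that
\begin{equation}\label{eq:negron}
\DPic(A)\cong\left(\Gamma(X,\underline{\Z})\times\Pic(X)\right)\rtimes_\alpha\Aut(X)_{[A]}.
\end{equation}
Here $\Aut(X)_{[A]}$ consists of the automorphisms which fix the Brauer class of $A$, and $\alpha$ is an unspecified $\Pic(X)$-valued $2$-cocycle. We write $\alpha(A)$ for its cohomology class. Negron asked whether $\alpha(A)$ can be nonzero and, if so, what it measures \cite[Question 5.6]{negron}.

The class $\alpha(A)$ is always annihilated by the \emph{period} of $A$, the order of $[A]$ in the Brauer group (Lemma~\ref{lem:add}). Our main result is a converse, in which all of the ingredients of \eqref{eq:negron} are prescribed at once.

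\begin{theorem}[Section~\ref{sect:main}]\label{thm:main}
Let $k$ be a field, $G$ any group, and $M$ any $G$-module. There is a Dedekind $k$-algebra $R$ such that $X=\Spec(R)$ has $\Aut(X)=G$ and $\Pic(X)=M$ as a $G$-module, and such that the following are equivalent for every subgroup $H\subset G$, integer $n\geq2$, and class $\xi\in\HH^2(H,M)$:
\begin{enumerate}
\item[(a)] $n\xi=0$.
\item[(b)] There is an Azumaya algebra $A$ over $R$ of period $n$ with $\Aut(X)_{[A]}=H$ and $\alpha(A)=\xi$.
\end{enumerate}
The algebra in {\rm(b)} can be taken to have degree $n$, and it satisfies
\[
\DPic(A)\cong\Z\times(M\rtimes_\xi H).
\]
\end{theorem}

Period one is omitted because in that case $H=G$ and $\alpha(A)=0$. Thus the classes which occur in \eqref{eq:negron} for connected $X$ are exactly the torsion classes. The rings of Theorem~\ref{thm:main} are not finitely generated, but finite data can be realized on varieties.

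\begin{theorem}[Section~\ref{sect:main}]\label{thm:geom}
Suppose that $G$ is finite, that $M$ is finitely generated, and that $n$ is restricted to a given finite set. Then Theorem~\ref{thm:main} holds with the Dedekind scheme $X$ replaced by a smooth geometrically connected affine $k$-variety. When $k=\CC$ this variety can be taken to be a surface.
\end{theorem}

Dimension two is optimal over $\CC$, by Tsen's theorem. The smallest case of the theorem already gives a derived Picard group which does not embed in that of the center.

\begin{corollary}\label{cor:quat}
There is an Azumaya algebra $A$ of degree $2$ on a smooth affine complex surface $\Spec(R)$, with Brauer class fixed by every automorphism, for which
\[
\DPic(A)\cong\Z\times\Z/4\quad\text{and}\quad\DPic(R)\cong\Z\times\Z/2\times\Z/2.
\]
\end{corollary}

We also compute $\alpha(A)$ for every Azumaya algebra over a ring of $S$-integers. It is an explicit multiple of the class of a Galois group (Theorem~\ref{thm:arith}). This has the following consequence.

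\begin{theorem}[Section~\ref{sect:arith}]\label{thm:hilbert}
Take $k=\Z$. Let $K$ be a Galois number field with Hilbert class field $\widetilde K$. For every prime $p$ which splits completely in $\widetilde K$ there is an Azumaya algebra $A$ over $\mathcal O_K[1/p]$ with
\[
\DPic(A)\cong\Z\times\Gal(\widetilde K/\Q).
\]
\end{theorem}

Formula \eqref{eq:negron} extends work of Yekutieli and Rouquier--Zimmermann on commutative rings \cite{yekutieli,rz}, for which the extension splits. Wu and Zhu \cite{wuzhu} generalized the underlying exact sequence to a class of PI algebras, without determining its extension class. Olsson \cite{olsson} and Olander \cite{olander} study the analogous sequence for automorphisms of a $\mathbb G_m$-gerbe on a projective variety. We know of no earlier answer to Negron's question.

The additivity of $\alpha$ is formal and we claim no novelty for it. It belongs to the theory of Picard groups and equivariant Brauer groups developed in \cite{frohlich,fw,huebschmann}. Our constructions use the splitting modules of Artin and Tate \cite{at}, Kanzaki's generalized crossed products \cite{kanzaki}, and the localization by which Claborn showed that every abelian group is the class group of a Dedekind domain \cite{claborn}. The idea of controlling automorphisms by encoding a graph in a field is familiar from Fried and Koll\'ar \cite{fk}.

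\subsection{Organization of the paper}

Section~\ref{sect:bg} recalls the class $\alpha$ and its formal properties. In Section~\ref{sect:model} we construct the required algebras over a ring on which $G$ merely acts, and in Section~\ref{sect:rigid} we remove all other automorphisms. Section~\ref{sect:main} combines the two steps. Section~\ref{sect:arith} treats number rings and uses only Section~\ref{sect:bg}.

\section{Background}\label{sect:bg}

\subsection{Notations}

We identify $\Aut(R)$ with $\Aut(\Spec(R))$ by $g\mapsto\Spec(g^{-1})$. An Azumaya algebra has degree $n$ if it has constant rank $n^2$. The extension of a group $H$ by an $H$-module $M$ with class $\xi$ is denoted $M\rtimes_\xi H$, and a bar denotes the projection to $H$. We write $I_H$ for the augmentation ideal of $\Z[H]$.

A field extension $K/k$ is \emph{regular} if $K\ox_k\bar k$ is a field. In that case every finite extension $k'$ of $k$ is algebraically closed in the field $K\ox_kk'$.

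\subsection{The class $\alpha$}

Let $A$ be Azumaya over $R$, and let $\Pic_k(A)$ be the group of invertible $k$-central $A$-bimodules. Such a bimodule $P$ \emph{lies over} $g\in\Aut(R)$ if $pr=g(r)p$ for all $p\in P$ and $r\in R$. By \cite[\S5]{negron} there is an exact sequence
\begin{equation}\label{eq:pic}
1\to\Pic(R)\xrightarrow{A\ox_R-}\Pic_k(A)\to\Aut(R)_{[A]}\to1,
\end{equation}
and $\alpha(A)$ is its class. When $\Spec(R)$ is connected, $\DPic(A)=\Z\times\Pic_k(A)$ by \cite[Proposition 3.3]{negron}.

If a group $H$ acts on $R$ and fixes $[A]$, we let $E_H(A)$ be the pullback of \eqref{eq:pic} to $H$, and $\alpha_H(A)\in\HH^2(H,\Pic(R))$ its class.

\begin{lemma}\label{lem:add}
The rule $[A]\mapsto\alpha_H(A)$ is a homomorphism
\[
\Br(R)^H\to\HH^2(H,\Pic(R)),
\]
compatible with base change along $H$-equivariant maps $R\to R'$. In particular, the period of $A$ annihilates $\alpha(A)$.
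\end{lemma}

\begin{proof}
A Brauer equivalence is given by an $R$-central invertible bimodule $Q$, and $P\mapsto Q\ox_AP\ox_AQ^{-1}$ is an equivalence of extensions. So $\alpha_H(A)$ depends only on $[A]$.

Let $P$ and $P'$ be invertible bimodules for $A$ and $A'$ which lie over the same automorphism. Then $P\ox_RP'$, formed with the left $R$-actions, is an $A\ox_RA'$-bimodule over that automorphism. This operation respects composition of bimodules. It gives a homomorphism $E_H(A)\times_HE_H(A')\to E_H(A\ox_RA')$ which restricts to addition on $\Pic(R)\times\Pic(R)$. Hence $E_H(A\ox_RA')$ is the Baer sum. In the same way $P\mapsto R'\ox_RP$ is a map of extensions $E_H(A)\to E_H(R'\ox_RA)$, where for $P$ over $h$ the right action of $R'$ is twisted by $h$.
\end{proof}

\subsection{Strongly graded rings}

A ring $U=\bigoplus_{e\in E}U_e$ graded by a group is \emph{strongly graded} if $U_eU_{e'}=U_{ee'}$ for all $e,e'$. The multiplication maps $U_e\ox_{U_1}U_{e'}\to U_{ee'}$ are then isomorphisms \cite{dade}. All of our computations of $\alpha$ use the next observation.

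\begin{lemma}\label{lem:graded}
Let $H$ act on $R$, take $E=M\rtimes_\xi H$, and let $\mu:M\to\Pic(R)$ be $H$-linear. Let $U$ be a strongly $E$-graded algebra with $U_1=A$ Azumaya over $R$. Suppose that each $U_e$ lies over $\bar e$, and that $U_m\cong A\ox_R\mu(m)$ as a bimodule for $m\in M$. Then $H$ fixes $[A]$ and $\alpha_H(A)=\mu_*\xi$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:pic}. The rule $e\mapsto([U_e],\bar e)$ is then a map of extensions $E\to E_H(A)$ which restricts to $\mu$.
\end{proof}

\subsection{Krull domains}

We use the following facts from \cite{fossum}. The intersection of a Krull domain with a subfield of its fraction field is Krull. Every divisorial ideal is an intersection of two principal fractional ideals. Adjoining any set of variables to a Krull domain gives a Krull domain with the same class group. So does inverting any set of prime elements (Nagata's theorem).

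We also use that Brauer groups inject under purely transcendental field extensions, and that $\Br(R)\to\Br(\Frac R)$ is injective for a regular domain $R$ \cite[Theorem 7.2]{ag}.

\section{Azumaya algebras with prescribed extension class}\label{sect:model}

In Sections~\ref{sect:model}--\ref{sect:main} the ring $k$ is a field. Fix a group $G$ and a $G$-module $M$.

\begin{definition}
A triple $(H,n,\xi)$ is \emph{admissible} if $H$ is a subgroup of $G$, $n\geq2$, and $\xi\in\HH^2(H,M)$ satisfies $n\xi=0$.
\end{definition}

Fix a set $\Lambda$ of admissible triples. By the \emph{finite case} we mean that $G$ and $\Lambda$ are finite and $M$ is finitely generated. The goal of this section is the following proposition.

\begin{proposition}\label{prop:model}
There is a Krull $k$-domain $R_0$ with a $G$-action such that:
\begin{enumerate}
\item $K_0=\Frac R_0$ is regular over $k$.
\item $\Cl(R_0)=\Pic(R_0)\cong M$ as $G$-modules.
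\item For each $(H,n,\xi)\in\Lambda$ there is an Azumaya $R_0$-algebra $A$ of degree $n$ such that $H$ fixes $[A]$ and $\alpha_H(A)=\xi$. The image of $[A]$ in $\Br(K_0)$ has order $n$, and its stabilizer in $G$ is $H$.
\end{enumerate}
In the finite case $R_0$ can be taken smooth and of finite type over $k$.
\end{proposition}

We first enlarge $M$ to a module $N$, and then obtain $R_0$ and the algebras $A$ from an $N$-graded ring.

\subsection{Enlarging the module}

\begin{lemma}\label{lem:module}
Let $\lambda=(H,n,\xi)$ be admissible, $E=M\rtimes_\xi H$, and $C=\langle\sigma\rangle$ a cyclic group of order $n$ acting trivially on $M$. There are a $(C\times H)$-module $N_\lambda\supset M$ and a crossed homomorphism $d:C\times E\to N_\lambda$ such that:
\begin{enumerate}
\item $d(m)=m$ for $m\in M$.
\item $(N_\lambda/M)^C=0$.
\item If $j\in\Z$ and $j\,d(\sigma)\in(\sigma-1)N_\lambda+M$, then $n$ divides $j$.
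\end{enumerate}
If $H$ is finite then $N_\lambda/M$ is finitely generated.
\end{lemma}

\begin{proof}
Choose a section $s:H\to E$ with $s(1)=1$, and write $s(g)s(h)=\kappa(g,h)s(gh)$. The splitting module of $\kappa$ is $V=M\oplus\bigoplus_{h\neq1}\Z v_h$, with $v_1=0$ and
\[
g\cdot v_h=\kappa(g,h)+v_{gh}-v_g.
\]
It is an extension of $I_H$ by $M$, via $v_h\mapsto h-1$. The formula $\delta(m\,s(h))=m+v_h$ defines a crossed homomorphism $\delta:E\to V$.

Since $n\xi=0$, we have $n\kappa(g,h)=gu(h)-u(gh)+u(g)$ for some $u:H\to M$. Then $h\mapsto nv_h-u(h)$ is a crossed homomorphism. It corresponds to an $H$-linear map $t:I_H\to V$ whose composite with $V\to I_H$ is multiplication by $n$. Put $\nu=\sum_{c\in C}c$ and
\[
N_\lambda=\frac{V\times_{I_H}I_{C\times H}}{\{(t(y),\nu y):y\in I_H\}},\qquad d(c,e)=(\delta(e),c\bar e-1),
\]
where $C$ acts trivially on $V$. The module $M$ embeds in $N_\lambda$, and (1) holds.

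The quotient $N_\lambda/M=I_{C\times H}/\nu I_H$ embeds in $\Z[C\times H]/\nu\Z[H]$. This last module is torsion free and annihilated by $\nu$, which gives (2). Under the hypothesis of (3) there is $q\in I_{C\times H}$ with $(\sigma-1)(j-q)\in\nu I_H$. This element is both $C$-invariant and annihilated by $\nu$, so it is zero. Hence $j-q\in\Z[C\times H]^C=\nu\Z[H]$, and the augmentation shows that $n$ divides $j$.
\end{proof}

We now combine these modules. For $\lambda\in\Lambda$ write $\lambda=(H_\lambda,n_\lambda,\xi_\lambda)$. Let $\Omega=\coprod_\lambda G/H_\lambda$, and take $C_\omega=\Z/n_\lambda$ for $\omega\in G/H_\lambda$. The group $G$ permutes the factors of the profinite group $\cC=\prod_{\omega\in\Omega}C_\omega$. Put $\Gamma=\cC\rtimes G$. We have $\cC=C_\lambda\times\cC^\lambda$, where $C_\lambda$ is the factor at the trivial coset of $H_\lambda$ and $\cC^\lambda$ is the product of the other factors. The group $H_\lambda$ centralizes $C_\lambda$ and normalizes $\cC^\lambda$.

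The induced module $\Z[G]\ox_{H_\lambda}N_\lambda$ is a $\Gamma$-module, with $c\in\cC$ acting by $c(g\ox a)=g\ox c_{gH_\lambda}a$. Let $N$ be the pushout of $\bigoplus_\lambda\Z[G]\ox_{H_\lambda}N_\lambda$ along the map
\[
\bigoplus_\lambda\Z[G]\ox_{H_\lambda}M\to M,\qquad g\ox m\mapsto gm.
\]
There is an exact sequence of $\Gamma$-modules
\[
0\to M\to N\to\bigoplus_\lambda\Z[G]\ox_{H_\lambda}(N_\lambda/M)\to0.
\]
Elements of $N$ have open stabilizers in $\cC$. Each $N_\lambda$ is a $(C_\lambda\times H_\lambda)$-submodule of $N$ on which $\cC^\lambda$ acts trivially. Lemma~\ref{lem:module}(2) gives $N^\cC=M$. Projecting to the summand $1\ox(N_\lambda/M)$ and using Lemma~\ref{lem:module}(3), we get
\begin{equation}\label{eq:order}
j\,d(\sigma)\in(\sigma-1)N\ \Longrightarrow\ n_\lambda\mid j
\end{equation}
for the generator $\sigma$ of $C_\lambda$.

\subsection{A graded ring}

Let $\Gamma$ permute variables $z_{\omega,c}$, for $\omega\in\Omega$ and $c\in C_\omega$, with $G$ acting on $\omega$ and $\cC$ translating $c$. We need a $\Gamma$-stable localization $B$ of $k[z_{\omega,c}]$ such that
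\begin{equation}\label{eq:B}
B/B^\cC\text{ is Galois with group }\cC,\quad\text{and}\quad\HH^1(\cC,B^\times)=0.
\end{equation}
Cohomology of $\cC$ is continuous cohomology. In general we take $B$ to be the fraction field, and use Hilbert's Theorem 90.

In the finite case we choose $B$ finitely generated, as follows. Inverting the differences $z_{\omega,c}-z_{\omega,c'}$ for $c\neq c'$ gives a factorial ring $B_1$ on whose spectrum $\cC$ acts freely. The group $\Pic(B_1^\cC)=\HH^1(\cC,B_1^\times)$ is finite, since $B_1^\times/k^\times$ is finitely generated. As $B_1^\cC$ is regular, we can make its Picard group vanish by inverting one more element and its $G$-conjugates. This gives \eqref{eq:B}.

Choose a $\Gamma$-stable set $J$ which generates $N$ as an abelian group, with $J$ finite in the finite case. Define
\[
S=B[p_j,q_j,p'_j,q'_j:j\in J]/(p_jp'_j+q_jq'_j-1:j\in J).
\]
Grade $S$ by $N$, with $B$ in degree $0$, with $p_j,q_j$ in degree $j$, and with $p'_j,q'_j$ in degree $-j$. The relations make $S$ strongly graded. The group $\Gamma$ acts on $S$ through its actions on $B$ and $J$, and $\gamma(S_a)=S_{\gamma a}$.

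\begin{lemma}\label{lem:S}
The ring $S$ is factorial, $S\ox_k\bar k$ is a domain, and $S^\times=B^\times$. A generator of a homogeneous principal ideal of $S$ is homogeneous.
\end{lemma}

\begin{proof}
If $D$ is a domain then so is $D'=D[p,q,p',q']/(pp'+qq'-1)$. It follows that $S\ox_k\bar k$ is a domain and that prime elements of $D$ stay prime in $D'$. If $D$ is noetherian and factorial then so is $D'$, by Nagata's criterion, as $p$ is prime and $D'[p^{-1}]=D[p^{\pm1},q,q']$. Taking the union over finite subsets of $J$ shows that $S$ is factorial.

Filter $S$ by total degree in the variables $p_j,q_j,p'_j,q'_j$. The monomials divisible by no $p_jp'_j$ form a $B$-basis. The associated graded ring is defined by the relations $p_jp'_j+q_jq'_j=0$, and is a domain. So total degree is additive, and $S^\times=B^\times$. If $fS$ is homogeneous, each $N$-homogeneous component of $f$ is a multiple of $f$ whose total degree is at most that of $f$. It is therefore a $B$-multiple of $f$, and $f$ is homogeneous.
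\end{proof}

Put $R_0=S_0^\cC$, and $L_m=S_m^\cC$ for $m\in M$. The group $G$ acts on $R_0$.

\begin{lemma}\label{lem:R0}
The ring $R_0$ is Krull, and $m\mapsto[L_m]$ is an isomorphism of $G$-modules $M\to\Pic(R_0)=\Cl(R_0)$. In the finite case $R_0$ is smooth and of finite type over $k$.
\end{lemma}

\begin{proof}
Galois descent gives $S_m=B\ox_{B^\cC}L_m$. Hence $S_0$ is faithfully flat over $R_0$ and $S_m=S_0\ox_{R_0}L_m$. The ring $S$ is a direct sum of invertible $S_0$-modules, so it too is faithfully flat over $R_0$. Thus $R_0=S\cap\Frac R_0$ is Krull. By descent the $L_m$ are invertible and $L_m\ox L_{m'}\cong L_{m+m'}$. Also $g(L_m)=L_{gm}$. If $L_m=fR_0$, then $fS=S_mS=S$, so $f\in B^\times$ and $m=0$.

Every divisor class is represented by an ideal $\mathfrak a=xR_0\cap yR_0$ with $x,y\in R_0$ nonzero. By flatness and Lemma~\ref{lem:S}, we have $\mathfrak aS=xS\cap yS=fS$ with $f$ homogeneous. This ideal is $\cC$-stable, so $c\mapsto c(f)/f$ is a continuous cocycle in $B^\times$. By \eqref{eq:B} we may assume that $f$ is invariant. Its degree $m$ then lies in $N^\cC=M$, and $\mathfrak a=fS\cap R_0=fL_{-m}$.

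In the finite case $S$ is smooth and of finite type. So $R_0$ is of finite type, by finite generation of invariants for diagonalizable and for finite groups. It is smooth because regularity descends along $R_0\ox_k\bar k\to S\ox_k\bar k$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:model}}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
By Lemmas~\ref{lem:S} and~\ref{lem:R0}, only (3) remains. Fix $\lambda=(H,n,\xi)$, and let $C=C_\lambda$, $\sigma$, $E$ and $d$ be as in Lemma~\ref{lem:module}. For $a\in N_\lambda$ put $T_a=S_a^{\cC^\lambda}$. By Galois descent, $T=\bigoplus_{a\in N_\lambda}T_a$ is strongly graded, $T_0/R_0$ is Galois with group $C$, and $T_m=T_0\ox_{R_0}L_m$ for $m\in M$. The group $C\times E$ acts on $T$ through $C\times H$. Define
\[
U=\bigoplus_{w\in C\times E}T_{d(w)}\,[w],\qquad(x[w])(y[w'])=x\,w(y)\,[ww'].
\]
Since $d(ww')=d(w)+w\,d(w')$, this is a strongly graded ring. We retain only its grading by $E$. The identity component is then
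\[
A=\bigoplus_{c\in C}T_{d(c)}\,[c].
\]
After localizing at a prime of $R_0$, the ring $T_0$ becomes semilocal, the $T_{d(c)}$ become free of rank one, and $A$ becomes a crossed product for a Galois extension. As $A$ is finitely generated and projective over $R_0$, it is Azumaya of degree $n$. It is split by $T_0$.

Each $U_e$ lies over $\bar e$. For $m\in M$ we have $d(c,m)=d(c)+m$, and $L_m[m]$ commutes with $A$. Hence $U_m\cong A\ox_{R_0}L_m$. By Lemma~\ref{lem:graded}, $H$ fixes $[A]$ and $\alpha_H(A)=\xi$.

The field $F=\Frac S_0$ is Galois over $K_0$ with group $\cC$. We claim that $[A]$ has order $n$ even in $\Br(F^C)$. Choose a nonzero $x\in T_{d(\sigma)}$. Then $A\ox_{R_0}F^C$ is the cyclic algebra $(F/F^C,\sigma,b)$, where
\[
b=(x[\sigma])^n=x\,\sigma(x)\cdots\sigma^{n-1}(x).
\]
Suppose that $j>0$ annihilates its class. Then $b^j$ is the norm of some $z\in F^\times$. The element $y=x^j/z$ of $\Frac S$ is a quotient of homogeneous elements, has degree $j\,d(\sigma)$, and has norm $1$. Put $y_i=y\,\sigma(y)\cdots\sigma^{i-1}(y)$, so that $y_0=y_n=1$ and $y\,\sigma(y_i)=y_{i+1}$. The ideal $\bigcap_{i=0}^{n-1}y_iS$ of $S$ is nonzero, principal and homogeneous, and so has a homogeneous generator $f$. We have $y\,\sigma(f)S=fS$. Comparing degrees gives $j\,d(\sigma)=(1-\sigma)\deg f$, and $n$ divides $j$ by \eqref{eq:order}. This proves the claim. In particular $[A]$ has order $n$ in $\Br(K_0)$.

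Finally take $g\in G\setminus H$. The class $g[A]$ is split by the fixed field of $g\cC^\lambda g^{-1}$. This group is the product of all factors of $\cC$ other than the one at $gH$, so it contains $C$. Hence $g[A]$ vanishes in $\Br(F^C)$, while $[A]$ does not. The two classes therefore differ in $\Br(K_0)$.
\end{proof}

\section{Prescribing the automorphism group}\label{sect:rigid}

We give three ways of turning a $G$-action into the full automorphism group without changing the Picard group or killing Brauer classes.

\subsection{Dedekind domains}

\begin{proposition}\label{prop:ded}
Let $G$ act on a Krull $k$-domain $R_0$ whose fraction field $K_0$ is regular over $k$. There is a Dedekind domain $R\supset R_0$ with a compatible $G$-action such that $\Aut(R)=G$, the map $\Cl(R_0)\to\Pic(R)$ is an isomorphism, and $\Frac R$ is purely transcendental over $K_0$.
\end{proposition}

Choose a well-ordered set $W$, with least element $0$ and no greatest element, which is large enough to admit an injection $h\mapsto w_h$ from $G$ to $W\setminus\{0\}$ and a map $w\mapsto r_w$ from $W$ to $R_0$ all of whose fibers are infinite. Let $G$ act on $I=G\times W$ by left translation. Put $R_1=R_0[x_i:i\in I]$, and $r_i=g(r_w)$ for $i=(g,w)$.

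\begin{definition}
The \emph{marked} polynomials in $R_1$ are
\begin{enumerate}
\item[(i)] $\pi(x_i)$, for $i\in I$ and $\pi\in k[t]$ monic and irreducible;
\item[(ii)] $x_{g,w}^2-x_{g,w'}^3$, for $g\in G$ and $w<w'$;
\item[(iii)] $x_{gh,w_h}^2-x_{g,0}^5$, for $g,h\in G$;
\item[(iv)] $x_i-r_i$, for $i\in I$.
\end{enumerate}
\end{definition}

Each of these is monic in one variable and irreducible over $K_0$, hence prime in $R_1$. They are permuted by $G$. Let $R$ be obtained from $R_1$ by inverting every prime element which is not associate to a marked polynomial. Then $G$ acts faithfully on $R$.

\begin{lemma}\label{lem:ded}
The ring $R$ is Dedekind and $\Cl(R_0)\cong\Pic(R)$. Its principal maximal ideals are exactly those generated by marked polynomials.
\end{lemma}

\begin{proof}
The ring $R$ is Krull, with $\Cl(R_0)=\Cl(R_1)=\Cl(R)$. To bound its dimension we argue as Claborn does \cite{claborn}. Let $\mathfrak q\subset R_1$ be a prime of height at least $2$. By prime avoidance there are nonzero $a,b\in\mathfrak q$ which lie in no common prime of height one. Let $x_i$ be a variable occurring in neither. By Gauss's lemma for Krull domains, $ax_i+b$ is a prime element. It is not associate to a marked polynomial, since $a$ is not a unit and the marked polynomials of degree one in $x_i$ are monic in $x_i$. Thus $\mathfrak qR=R$, and $R$ is Dedekind.

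Since $\Cl(R_1)=\Cl(R)$, a maximal ideal of $R$ is principal exactly when its contraction to $R_1$ is. The principal primes of $R_1$ which survive in $R$ are the marked ones.
\end{proof}

\begin{lemma}\label{lem:lines}
An element $f\in R$ is algebraic over $k$ modulo infinitely many principal maximal ideals if and only if $f\in k[x_i]$ for some $i$.
\end{lemma}

\begin{proof}
The polynomials of type (i) give the ``if'' direction. Conversely, let $f\notin k$ have the stated property. Then $f$ is transcendental over $k$, and lies in $K_0(x_i:i\in I')$ for a finite set $I'$. A marked polynomial involving a variable outside $I'$ defines a valuation which is trivial on this field, so $f$ stays transcendental modulo it. Only finitely many polynomials of types (ii)--(iv) involve no variable outside $I'$. Hence there is one $i$ such that $f$ is algebraic over $k$ modulo $\pi(x_i)$ for infinitely many $\pi$.

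The field $L=K_0(x_j:j\neq i)$ is regular over $k$. Write $f=P/Q$ with $P,Q\in L[x_i]$ coprime. In terms of a $k$-basis $\{e_s\}$ of $L$, write $P=\sum P_se_s$ and $Q=\sum Q_se_s$ with $P_s,Q_s\in k[x_i]$. For $\pi$ as above put $k'=k[t]/(\pi)$. The residue field at $\pi(x_i)$ is $L\ox_kk'$, so the residue $c$ of $f$ lies in $k'$. Then $P_s\equiv cQ_s$ modulo $\pi$ for all $s$, and $\pi$ divides each $P_sQ_{s'}-P_{s'}Q_s$. As there are infinitely many $\pi$, these polynomials vanish. Thus $f=P_s/Q_s\in k(x_i)$ for any $s$ with $Q_s\neq0$. Since $f\in R$ has no pole at any $\pi(x_i)$, it lies in $k[x_i]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ded}]
We must show that every $\phi\in\Aut(R)$ lies in $G$. Applying Lemma~\ref{lem:lines} to $\phi$ and $\phi^{-1}$, we see that $\phi$ permutes the rings $k[x_i]$. So
\[
\phi(x_i)=a_ix_{\tau(i)}+b_i
\]
for a permutation $\tau$ of $I$ and scalars $a_i\in k^\times$, $b_i\in k$.

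Suppose that $x_i^2-x_j^e$ is marked, with $e=3$ or $5$. Its image is a prime element of $R_1$ which is not a unit in $R$, and so is associate to a marked polynomial. Comparing degrees in each variable, we find that $x_{\tau(i)}^2-x_{\tau(j)}^e$ is marked and that
\[
(a_ix+b_i)^2-(a_jy+b_j)^e=a_i^2(x^2-y^e).
\]
In every characteristic the origin is the only singular point of $x^2=y^e$. Hence $b_i=b_j=0$ and $a_i^2=a_j^e$.

So $\tau$, and likewise $\tau^{-1}$, preserves the two relations on $I$ given by (ii) and (iii). The first makes $I$ a disjoint union of copies of $W$. A well-ordered set has no nontrivial automorphisms, so $\tau(g,w)=(\tau_0(g),w)$ for a permutation $\tau_0$ of $G$. The second relation gives $\tau_0(gh)=\tau_0(g)h$. After composing $\phi$ with an element of $G$ we may therefore assume that $\tau$ is the identity. For $0<w<w'$ we have
\[
a_{g,w}^3=a_{g,0}^2=a_{g,w'}^3=a_{g,w}^2,
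\]
so $a_{g,w}=1$. Then $a_{g,0}^2=a_{g,0}^5=1$, and $\phi$ fixes every $x_i$.

Now take $r\in R_0\setminus k$ and put $s=\phi(r)$. Choose $i$ such that $r_i=r$ and $s\in L=K_0(x_j:j\neq i)$. The element $x_i-s=\phi(x_i-r)$ generates a maximal ideal, so it has positive valuation at a marked polynomial $P$. If $P$ did not involve $x_i$, this valuation would be $\min(0,v_P(s))\leq0$. So $P$ involves $x_i$ and divides $x_i-s$ in $L[x_i]$. The marked polynomials of degree one in $x_i$ are $x_i-r$ and the $x_i-c$ with $c\in k$. Since $s\notin k$, we get $s=r$. Thus $\phi$ is the identity.
\end{proof}

\subsection{Smooth varieties}

\begin{proposition}\label{prop:var}
Let a finite group $G$ act on a smooth geometrically integral $k$-algebra $R_0$ of finite type. There is another such algebra $R\supset R_0$ with a compatible $G$-action such that $\Aut(R)=G$, the map $\Pic(R_0)\to\Pic(R)$ is an isomorphism, and $\Frac R$ is purely transcendental over $K_0=\Frac R_0$.
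\end{proposition}

\begin{proof}
By adjoining variables permuted freely by $G$, we may assume that the action on $R_0$ is faithful. Take a minimal set of algebra generators $r_1,\dots,r_l$ of $R_0$. They are transcendental over $k$. So we can choose exponents $e_i\geq2$, one at a time, such that the $m=2l+1$ elements of
\[
\Phi=\{0,r_1,\dots,r_l,r_1^{e_1},\dots,r_l^{e_l}\}
\]
are distinct modulo $k$. The group $(R_0\ox_k\bar k)^\times/\bar k^\times$ is finitely generated, since it embeds in the group of boundary divisors of a normal compactification. Fix an integer $\rho$ larger than its rank and larger than $8m^2+1$.

Increasing $\rho$ if necessary, choose monic separable polynomials $\pi_r\in k[t]$, for $r\in\Phi$, of distinct degrees between $\rho$ and $2\rho$, such that each $k[t,\pi_r^{-1}]$ has no nontrivial automorphism. If $k$ is infinite, take polynomials with general roots in $k$. If $k$ is finite, take irreducible polynomials of degrees prime to $|k|(|k|-1)$. In the latter case an automorphism must fix $\infty$, and so is an affine map permuting the roots of $\pi_r$. Its order divides both $|k|(|k|-1)$ and $\deg\pi_r$. Let $\Theta_r\subset\bar k$ be the set of roots of $\pi_r$.

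Adjoin variables $x_g$ for $g\in G$, put $\ell_{g,r}=x_g-g(r)$, and define
\[
R=R_0[x_g:g\in G]\left[\pi_r(\ell_{g,r})^{-1}:g\in G,\ r\in\Phi\right].
\]
We have inverted products of prime elements, so $\Pic(R)=\Pic(R_0)$. Since the elements of $\Phi$ are distinct modulo $k$, there are no inclusions among the fields $k(\ell_{g,r})$, and
\begin{equation}\label{eq:curve}
R\cap k(\ell_{g,r})=k[\ell_{g,r},\pi_r(\ell_{g,r})^{-1}].
\end{equation}

We claim that if $f\in R\setminus k$ and some $\pi_r(f)$ is a unit, then $f$ lies in one of the fields $k(\ell_{g,s})$. If $f$ were in $R\cap K_0=R_0$, the elements $f-\theta$ for $\theta\in\Theta_r$ would be units of $R_0\ox_k\bar k$ which are independent modulo $\bar k^\times$. This contradicts the choice of $\rho$. So $f$ involves some variable $x=x_g$. Put $L=K_0(x_h:h\neq g)$, and view $f$ as a map $\mathbb P^1_{\bar L}\to\mathbb P^1_{\bar L}$. Write $f=f_1(x^q)$, with $q$ a power of the characteristic exponent and $f_1$ separable of degree $d$. We have
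\[
f^{-1}(\Theta_r)\subset\{\infty\}\cup\bigcup_{s\in\Phi}\left(g(s)+\Theta_s\right).
\]
The Riemann--Hurwitz formula gives $d(\rho-2)+2\leq1+2m\rho$, so $d\leq4m$. The set $f^{-1}(\Theta_r)$ has at least $\rho$ points. Hence more than $8m\geq2d$ of them lie in a single set $g(s)+\Theta_s$. Write $f=f_2(\ell_{g,s}^q)$, with $f_2\in L(t)$ of degree $d$. Then $f_2$ takes values in $\bar k$ at more than $2d$ points of $\bar k$. It therefore equals each of its conjugates under $\Aut(\bar L/\bar k)$, and has coefficients in $\bar k\cap L=k$. This proves the claim.

Let $\phi\in\Aut(R)$. By the claim, applied to $\phi$ and $\phi^{-1}$, the map $\phi$ permutes the fields $k(\ell_{g,r})$. By \eqref{eq:curve} and the choice of the $\pi_r$, we get $\phi(\ell_{g,r})=\ell_{\tau_r(g),r}$ for permutations $\tau_r$ of $G$. Thus
\[
\phi(g(r))=\phi(\ell_{g,0}-\ell_{g,r})=x_{\tau_0(g)}-x_{\tau_r(g)}+\tau_r(g)(r)
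\]
has degree at most one in the new variables, for each $r\in\Phi$. Applying this to both $r_i$ and $r_i^{e_i}$ shows that $\phi(g(r_i))$ has degree zero. So $\tau_{r_i}(g)=\tau_0(g)$, and $\phi g=\tau_0(g)$ on $R_0$. Faithfulness gives $\tau_0(g)=\tau_0(1)g$. Hence $\phi$ agrees with $\tau_0(1)\in G$ on $R_0$ and on each $x_g$.
\end{proof}

\subsection{Complex surfaces}

We use two Lefschetz theorems. Let $f:\bar Z\to\mathbb P^r$ be a finite morphism from a normal complex projective variety of dimension $d\geq3$, and let $\bar Y$ be the preimage of a very general hyperplane.
\begin{enumerate}
\item[(L1)] If $d\geq4$, or if $d=3$ and $(f_*\omega_{\bar Z})(1)$ is globally generated, then $\Cl(\bar Z)\to\Cl(\bar Y)$ is an isomorphism (Ravindra--Srinivas \cite[Theorem 1]{rs06}, \cite[Theorem 1]{rs09}).
\item[(L2)] For a fixed smooth dense open $Z\subset\bar Z$, the pair $(Z,Z\cap\bar Y)$ is $(d-1)$-connected (Goresky--MacPherson \cite[Part II, \S1.2]{gm}).
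\end{enumerate}

\begin{proposition}\label{prop:surf}
Let a finite group $G$ act on a smooth connected affine complex variety $X_0$. There are a smooth connected affine surface $X$ with $\Aut(X)=G$ and an equivariant morphism $X\to X_0$ which induces an isomorphism on Picard groups and an injection on Brauer groups.
\end{proposition}

\begin{proof}
Let $Z$ be the product of $X_0$ with a faithful representation of dimension at least $3$. Generators of $\mathcal O(Z)^G$ give a finite invariant map $Z\to\mathbb A^r$. Normalizing the projective closure of its image in $\CC(Z)$ gives a finite invariant map $f:\bar Z\to\mathbb P^r$ with $Z=f^{-1}(\mathbb A^r)$. Fix a resolution $Z'\to\bar Z$. After composing $f$ with a Veronese embedding, we may assume that $(f_*\omega_{\bar Z})(1)$ is globally generated and that $\omega_{Z'}\ox f^*\mathcal O(1)$ is big.

Let $\bar Y$ be as above and $Y=Z\cap\bar Y$. By Bertini's theorems, $\bar Y$ is normal and irreducible and $Y$ is smooth. The variety $Y$ is $G$-stable and meets the free locus, so $G$ acts on it faithfully. It is of general type, by adjunction on $Z'$. The components of $\bar Z\setminus Z$ are divisors of dimension at least $2$. By Bertini again, they cut out distinct prime divisors on $\bar Y$, and these are the components of $\bar Y\setminus Y$. Dividing the isomorphism (L1) by the boundary classes gives $\Pic(Z)\cong\Pic(Y)$.

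By (L2), the map $\HH^2(Z,\mu_j)\to\HH^2(Y,\mu_j)$ is injective for every $j$. Together with the isomorphism of Picard groups and the Kummer sequence, this shows that $\Br(Z)\to\Br(Y)$ is injective. Repeating the construction, we may assume that $Y$ is a surface.

Since $Y$ is of general type, its birational automorphism group $\Bir(Y)$ is finite \cite{matsumura}. Choose a point $y$ in a dense open subset of $Y$ on which $\Bir(Y)$ acts regularly and freely. Embed $Y$ in an affine space, and let $\psi$ be a general polynomial of degree at most $2$ vanishing at $y$. Its divisor on $Y$ is prime, by Bertini, and contains no other point of the orbit of $y$. Let $X$ be the complement in $Y$ of the $G$-translates of this divisor. Then $\Pic(X)=\Pic(Y)$, and $\Br(Y)\to\Br(X)$ is injective.

For $h\in\Bir(Y)$ we have $h(y)\in X$ exactly when $h\notin G$. So any $h\notin G$ sends the point $h^{-1}(y)$ of $X$ to the point $y\notin X$, and is not an automorphism of $X$.
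\end{proof}

\section{The derived Picard groups which occur}\label{sect:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:add} shows that (b) implies (a) over any ring. Let $\Lambda$ be the set of all admissible triples. Take $R_0$ from Proposition~\ref{prop:model} and then $R$ from Proposition~\ref{prop:ded}. We have $\Aut(R)=G$ and $\Pic(R)=M$.

Given $(H,n,\xi)\in\Lambda$, let $A$ be the base change to $R$ of the algebra in Proposition~\ref{prop:model}(3). It has degree $n$, its class is fixed by $H$, and $\alpha_H(A)=\xi$ by Lemma~\ref{lem:add}. The map $\Br(K_0)\to\Br(\Frac R)$ is injective and equivariant. So the stabilizer of $[A]$ is exactly $H$, and its order, which divides the degree, is exactly $n$. Hence $\alpha(A)=\xi$ and
\[
\DPic(A)=\Z\times\Pic_k(A)\cong\Z\times(M\rtimes_\xi H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
The groups $\HH^2(H,M)$ are now finite. So the admissible triples with $n$ in the given set form a finite set $\Lambda$, and $R_0$ can be taken smooth and of finite type. We argue as above, replacing Proposition~\ref{prop:ded} by Proposition~\ref{prop:var}. For $k=\CC$ we use Proposition~\ref{prop:surf}, and the injectivity of $\Br(R_0)\to\Br(X)$ preserves periods and stabilizers.
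\end{proof}

Corollary~\ref{cor:quat} is the case $G=H=M=\Z/2$ and $n=2$, with $\xi$ the class of $\Z/4$.

\section{An analysis of Azumaya algebras over number rings}\label{sect:arith}

Take $k=\Z$. Let $K$ be a number field, $S$ a finite set of places containing the archimedean ones, and $R$ the ring of $S$-integers. Let $\widetilde K_S$ be the maximal unramified abelian extension of $K$ in which all places of $S$ split completely. The Artin map, sending a prime to its arithmetic Frobenius, identifies $\Pic(R)$ with $\Gal(\widetilde K_S/K)$.

\subsection{Statement of the result}

Let $A$ be Azumaya over $R$, and put $G=\Aut(R)_{[A]}$ and $F=K^G$. Let $\eta\in\HH^2(G,\Pic(R))$ be the class of
\[
1\to\Gal(\widetilde K_S/K)\to\Gal(\widetilde K_S/F)\to G\to1.
\]
The Hasse invariants of $A\ox_RK$ vanish outside $S$ and are constant on $G$-orbits. For $w\in S$ choose lifts $a_w\in\Q$ of these invariants, again constant on $G$-orbits. By the reciprocity law, $s=\sum_{w\in S}a_w$ is an integer.

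\begin{theorem}\label{thm:arith}
We have $\alpha(A)=-s\,\eta$.
\end{theorem}

Invariants are normalized so that the unramified cyclic algebra of degree $j$ defined by Frobenius and a uniformizer has invariant $1/j$. Write $J_L$ and $\mathbf C_L$ for the id\`ele group and id\`ele class group of $L$. We use the following parts of class field theory \cite{at}, for a finite Galois extension $L/F$ with group $\Gamma$.

First, $\mathbf C_L^\Gamma=\mathbf C_F$ and $\HH^1(\Gamma,\mathbf C_L)=0$. Second, $\HH^2(\Gamma,J_L)$ is the direct sum of the relative local Brauer groups. Third, $\HH^2(\Gamma,\mathbf C_L)$ has an injective invariant map to $\Q/\Z$, which is compatible with inflation and is the sum of the local invariants on classes coming from $J_L$. The fundamental class $u_{L/F}$ has invariant $1/|\Gamma|$. Finally, the theorem of Shafarevich and Weil \cite[Ch.~XV]{at} says that the map $\mathbf C_K\to\Pic(R)$, sending an id\`ele to the class of its ideal, takes $u_{K/F}$ to $\eta$.

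\subsection{The proof of Theorem~\ref{thm:arith}}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
For a place $v$ of $F$ below $w\in S$, there is a class in $\Br(F_v)$ with invariant $a_w/[K_w:F_v]$. This holds at the archimedean places too, since $a_w$ is an integer when $w$ is complex. These invariants sum to $s/|G|$. Choose a finite Galois extension $L/F$ containing $K$ whose completions split these classes. Put $\Gamma=\Gal(L/F)$ and $C=\Gal(L/K)$. The local classes are represented by a normalized cocycle $b:\Gamma\times\Gamma\to J_L$ whose components away from $S$ are $1$.

Form the crossed product $\mathscr B=\bigoplus_{\gamma\in\Gamma}\mathbb A_Le_\gamma$ of the ad\`ele ring of $L$ with cocycle $b$. Let $\mathscr E=\coprod_\gamma J_Le_\gamma$, a subgroup of $\mathscr B^\times$. The restriction of $b$ to $C$ has the same local invariants as $A\ox_RK$. So $L$ splits $A$, and $b|_C$ is cohomologous to an $L^\times$-valued cocycle which represents $A\ox_RK$. Thus there are id\`eles $x_c$, with $x_1=1$, such that
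\[
D=\bigoplus_{c\in C}Lx_ce_c\subset\mathscr B
\]
is a central simple $K$-algebra Brauer equivalent to $A\ox_RK$, and $\mathscr D=\coprod_cL^\times x_ce_c$ is a subgroup of $\mathscr E$. Let $\mathscr N$ be the normalizer of $\mathscr D$ in $\mathscr E$, and put $E=\mathscr N/\mathscr D$.

We first identify $E$. The group $\mathscr E/L^\times$ is an extension of $\Gamma$ by $\mathbf C_L$ with invariant $s/|G|$. In the preimage of $C$, the subgroup $\mathscr D/L^\times$ is a complement to $\mathbf C_L$. All such complements are conjugate under $\mathbf C_L$, because $\HH^1(C,\mathbf C_L)=0$. Hence $\mathscr N/L^\times\to\Gamma$ is surjective, and its kernel is $\mathbf C_L^C=\mathbf C_K$. So $E$ is an extension of $G$ by $\mathbf C_K$. Its pullback to $\Gamma$ is $\mathscr N/L^\times$, whose pushout along $\mathbf C_K\to\mathbf C_L$ is $\mathscr E/L^\times$. Comparing invariants shows that $E$ has class $s\,u_{K/F}$.

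We next construct a strongly $E$-graded ring. Let $\mathbb A'_K$ and $\mathbb A'_L$ be the rings of ad\`eles away from $S$, with subrings of integral ad\`eles $\widehat R$ and $\widehat{\mathcal O}$. Since $b$ is trivial away from $S$, the ring $\mathscr B$ acts on $\mathbb A'_L$, with $e_\gamma$ acting as $\gamma$. For $g\in G$, let $V_g$ be the set of $g$-semilinear endomorphisms of the $\mathbb A'_K$-module $\mathbb A'_L$. Let $\Delta_g\subset V_g$ consist of those which preserve $\widehat{\mathcal O}$. For any lift $\gamma\in\Gamma$ of $g$ we have
\[
\Delta_g=\End_{\widehat R}(\widehat{\mathcal O})\,\gamma,\qquad\text{and hence}\qquad\Delta_g\Delta_h=\Delta_{gh}.
\]

Let $y\in\mathscr N$ lie over $g$. By Galois theory the action identifies $\mathbb A'_K\ox_KDy$ with $V_g$. By the local-global correspondence for lattices,
\[
U_y=Dy\cap\Delta_g
\]
is an $R$-lattice in $Dy$ with completion $\Delta_g$. It depends only on the image of $y$ in $E$. Comparing completions gives $U_yU_{y'}=U_{yy'}$. So the external direct sum $\bigoplus_{y\in E}U_y$ is strongly graded, and $U_y$ lies over $g$.

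The order $A'=U_1$ in $D$ has completion $\End_{\widehat R}(\widehat{\mathcal O})$, and so is Azumaya. Since $\Br(R)$ injects into $\Br(K)$, we have $[A']=[A]$. An id\`ele $x\in J_K$ commutes with $D$. If $\mathfrak a$ is its fractional $R$-ideal, then $U_x=\mathfrak a^{-1}A'x\cong A'\ox_R\mathfrak a^{-1}$. By Lemma~\ref{lem:graded}, $\alpha(A)$ is minus the image of $s\,u_{K/F}$ in $\HH^2(G,\Pic(R))$. This is $-s\eta$.
\end{proof}

\subsection{Hilbert class fields}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $S$ consist of the archimedean places and the $[K:\Q]$ places above $p$. Then $R=\mathcal O_K[1/p]$ and $\widetilde K_S=\widetilde K$. Let $A$ be a maximal $R$-order in the division algebra with invariant $1/[K:\Q]$ at each place above $p$ and invariant $0$ elsewhere. It is Azumaya over $R$. Here $G=\Gal(K/\Q)$ and we may take $s=1$, so $\alpha(A)=-\eta$. The classes $\eta$ and $-\eta$ define isomorphic groups, by inversion on the kernel. Hence $\Pic_\Z(A)\cong\Gal(\widetilde K/\Q)$.
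\end{proof}

We end with an explicit algebra for which $\alpha(A)\neq0$. Let $K'$ be the compositum of $\Q(\zeta_5)$ and the quartic subfield of $\Q(\zeta_{17})$. Then $\Gal(K'/\Q)=\Z/4\times\Z/4$. The two factors are the inertia groups at $5$ and $17$, and complex conjugation is $(2,0)$. Let $K$ be the fixed field of $(2,2)$. It has degree $8$, and $K'/K$ is unramified at all places.

The prime $101$ is congruent to $1$ modulo $5$ and to $-1$ modulo $17$, so it splits completely in $K'$. Hence $K'\subset\widetilde K_S$ for $R=\mathcal O_K[1/101]$. The map $\Gal(K'/\Q)\to\Gal(K/\Q)$ does not split, as $\Z/4\times\Z/4$ has no direct summand of order $2$. So $\eta\neq0$. By Theorem~\ref{thm:arith}, $\alpha(A)\neq0$ for a maximal $R$-order $A$ in the division algebra with invariant $1/8$ at each of the eight primes above $101$ and invariant $0$ elsewhere.

\end{document}
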